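\documentclass[12pt]{article}
\usepackage{amsthm, amssymb, amsmath, fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\DeclareMathOperator{\Res}{Res}

\title{An elementary proof of Kedlaya's theorem\\ on squarefree discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kedlaya proved that the monic irreducible integer polynomials of degree $n \geq 2$ with any admissible
number of real roots have at least $cN^{1/(n-1)}$ distinct squarefree discriminants in $[-N,N]$,
even when finitely many primes are forbidden as factors.
We give a short, self-contained proof, in which one explicit polynomial is rescaled and its constant term is varied.
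A remark on resultants replaces the Chebotarev density theorem, a union bound replaces the
squarefree sieve, and a geometric progression replaces the genericity and approximation arguments.
As a complement, we obtain the exponent $2/n-\epsilon$.
\end{abstract}

\section{Introduction and results}

We work with a fixed degree $n \geq 2$. If $P \in \ZZ[x]$ is monic of degree $n$, with
roots $\rho_1,\dots,\rho_n$ and critical points $\xi_1,\dots,\xi_{n-1}$, its \emph{discriminant} is the integer
\begin{equation} \label{eq:disc}
\Delta(P) = \prod_{i<j} (\rho_i - \rho_j)^2 = (-1)^{n(n-1)/2}\, n^n \prod_{i=1}^{n-1} P(\xi_i).
\end{equation}
A prime $p$ divides $\Delta(P)$ exactly when $P$ and $P'$ have a nonconstant common factor modulo~$p$.

Squarefree discriminants are a source of unramified extensions. If $P$ is irreducible and $\Delta(P)$
is squarefree, then the splitting field of $P$ has group $S_n$ over $\QQ$, and no finite prime of
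$\QQ(\sqrt{\Delta(P)})$ ramifies in it \cite{egm}, \cite[Theorem~1]{kondo}.
Kedlaya \cite[Theorem~1.1]{kedlaya} showed that there are infinitely many such $P$, in the following
quantitative form. Our purpose is to give a simpler proof.

\begin{theorem}[Kedlaya] \label{T:main}
Write $n = r+2s$ with $r,s$ nonnegative integers, and fix a finite set $S$ of primes.
There is a constant $c = c(n,S) > 0$ such that for all large $N$, at least $cN^{1/(n-1)}$ integers in
$[-N,N]$ are squarefree, have no prime factor in $S$, and equal $\Delta(P)$ for some monic irreducible
$P \in \ZZ[x]$ of degree $n$ with exactly $r$ real roots. In particular, there are infinitely many such $P$.
\end{theorem}

We keep Kedlaya's main idea: if the critical points of $P$ are rational, then \eqref{eq:disc} splits
$\Delta(P)$ into factors that are linear in the constant term. Our polynomials are
\[
P_b(x) = q^n F(x/q) - b,
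\]
where $F$ is one explicit polynomial with rational critical points, $q$ is a large power of a fixed integer,
and $b/q^n$ lies in a fixed interval. The rescaling, and the congruences on $F'$ that give integrality and
good reduction at small primes, are also adapted from \cite{kedlaya}. The rest of that proof is replaced as follows.
\begin{enumerate}
\item[(a)] \emph{Irreducibility.} In \cite{kedlaya}, this is forced modulo an auxiliary prime, which is found by
applying the Chebotarev density theorem to an auxiliary polynomial over a number field.
We observe that nothing needs to be forced. Rescaling moves the roots far apart, and then a squarefree
discriminant already implies irreducibility (Lemma~\ref{L:irreducible}).
\item[(b)] \emph{Squarefree values.} In \cite{kedlaya}, a density is computed in the two variables $b,q$ by
Helfgott's sieve \cite{helfgott}. We put every small prime not dividing $n$ into $q$.
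One congruence on $b$ then keeps all small primes out of the discriminant, and a union bound
handles the others.
\item[(c)] \emph{Critical points.} In \cite{kedlaya}, a genericity lemma and another auxiliary prime make the
critical values distinct, and approximation in real projective space reconciles the congruences with the signature.
We put the critical points in geometric progression. One inequality then gives both distinct critical values
and every signature (Lemma~\ref{L:order}).
\end{enumerate}
The proof occupies Sections~\ref{S:sieve} and~\ref{S:real}. It uses only calculus, Gauss's lemma, and the basic
properties of discriminants and resultants.

For $r=n$ the splitting fields are totally real, so one recovers the following consequence.
\begin{cor}[Kedlaya] \label{C:fields}
For $n \geq 3$ and $N$ large, at least $cN^{1/(n-1)}$ real quadratic fields of discriminant at most $N$
are unramified at the primes in $S$ and have an $A_n$-extension in which no place ramifies.
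\end{cor}

The closest earlier argument, besides \cite{kedlaya}, is in Kedlaya's preprint \cite{kedlaya-2001}. Like ours,
it sieves over $b$ for a single scale factor, but it uses inclusion--exclusion with a growing cutoff, as well as the
Chebotarev density theorem. Bhargava, Shankar, and Wang \cite{bsw} proved the much deeper theorem that
a positive proportion of monic polynomials have squarefree discriminant, with local conditions allowed.
Theorem~\ref{T:main} follows from this by fixing all coefficients but the last; their proof rests on the
Ekedahl sieve and on counting orbits of symmetric matrices. K\"onig \cite{koenig} obtains squarefree discriminants
by specializing covers of the line, but these are discriminants of fields rather than of polynomials.

The tools in (a) and (b) are classical. The union bound is the familiar proof that squarefree integers have
positive lower density, and Lemma~\ref{L:irreducible} is immediate from the formula for the discriminant of a product.
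For other irreducibility criteria that combine resultants with distances between roots, see Bonciocat \cite{bonciocat}.

\section{Producing squarefree discriminants} \label{S:sieve}

This section contains the arithmetic part of the proof. The polynomial $F$ and the interval $I$ will be chosen
in Section~\ref{S:real}.

\begin{prop} \label{P:sieve}
Let $F \in \ZZ[x]$ be monic of degree $n$ and satisfy the following conditions.
\begin{enumerate}
\item[(i)] We have $F(0) = 0$ and $F'(x) \equiv x^{n-2} \pmod{n}$.
\item[(ii)] The roots $a_1,\dots,a_{n-1}$ of $F'$ are rational, and the values $v_i = F(a_i)$ are pairwise distinct.
\end{enumerate}
Let $I$ be a compact interval of positive length containing no $v_i$, and let $S$ be a finite set of primes.
Then for some $c>0$ and all large $N$, at least $cN^{1/(n-1)}$ squarefree integers in $[-N,N]$ with no prime factor in $S$
are discriminants of irreducible polynomials $q^nF(x/q) - b$ with $q,b \in \ZZ$, $q>0$, and $b/q^n \in I$.
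\end{prop}

Irreducibility will come from the following observation.

\begin{lemma} \label{L:irreducible}
Let $P \in \ZZ[x]$ be monic with squarefree discriminant. If any two of its complex roots are at distance
greater than $1$, then $P$ is irreducible.
\end{lemma}
\begin{proof}
Otherwise, by Gauss's lemma, $P = G_1G_2$ with $G_1,G_2 \in \ZZ[x]$ monic and nonconstant. Then
\[
\Delta(P) = \Delta(G_1)\,\Delta(G_2)\Res(G_1,G_2)^2,
\]
where the discriminants and the resultant are integers. The resultant is a nonempty product of differences of
roots of $P$, so its absolute value exceeds $1$. Hence $\Delta(P)$ is not squarefree.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:sieve}]
Since $F'$ has leading coefficient $n$, each $na_i$ is an integer, and hence so is $w_i = n^n v_i$.
Fix an integer $z \geq 2n$ that exceeds every element of $S$ and every $|w_i - w_j|$.
Let $m$ be the product of the primes $p \leq z$ not dividing $n$. These include the prime factors of $n+1$, so $m>1$.
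For $q$ a large power of $m$, put
\[
B = \{b \in \ZZ : b/q^n \in I, \ b \equiv 1 \pmod{mn}\}, \qquad P_b(x) = q^nF(x/q) - b.
\]
Each $P_b$ is monic with integer coefficients, and $\#B = |I|\,q^n/(mn) + O(1)$. (All constants below are independent
of $q$ and $b$.) The critical points of $P_b$ are the $qa_i$, so \eqref{eq:disc} gives
\begin{equation} \label{eq:factor}
n^{n(n-2)} \Delta(P_b) = (-1)^{n(n-1)/2} \prod_{i=1}^{n-1} L_i(b), \qquad L_i(b) = q^n w_i - n^n b \in \ZZ.
\end{equation}
Since $L_i(b) = n^nq^n(v_i - b/q^n)$, there is a constant $C$ with $0 < |L_i(b)| \leq Cq^n$ for all $b \in B$.

\medskip
\emph{Small primes.} Let $b \in B$ and let $p \leq z$ be prime, so that $p$ divides exactly one of $m$ and $n$.
If $p \mid m$, then $P_b' \equiv nx^{n-1} \pmod{p}$. If $p \mid n$, then $P_b' \equiv qx^{n-2} \pmod{p}$ by (i).
In both cases $P_b'$ reduces to a nonzero monomial, while $P_b(0) = -b \equiv -1 \pmod{p}$.
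Thus $p \nmid \Delta(P_b)$. This applies in particular to all $p \in S$.

\medskip
\emph{Large primes.} A prime $p > z$ does not divide $L_i(b) - L_j(b) = q^n(w_i - w_j)$ for $i \neq j$.
So if $p^2 \mid \Delta(P_b)$, then $p^2 \mid L_i(b)$ for some $i$, and therefore $p \leq \sqrt{Cq^n}$.
As $b$ runs over $B$, the value $L_i(b)$ runs over an arithmetic progression whose difference $mn^{n+1}$ is prime to $p$,
so at most $\#B/p^2 + 1$ of its terms are divisible by $p^2$. The number of $b \in B$ for which $\Delta(P_b)$
is not squarefree is thus at most
\begin{equation} \label{eq:union}
(n-1) \sum_{z < p \leq \sqrt{Cq^n}} \left( \frac{\#B}{p^2} + 1 \right)
\leq \frac{n}{z}\,\#B + n\sqrt{Cq^n} \leq \frac{\#B}{2} + O(q^{n/2}).
\end{equation}
For large $q$, this leaves at least $\#B/3$ values of $b$ with $\Delta(P_b)$ squarefree.

\medskip
\emph{Irreducibility.} For $t \in I$, the complex roots of $F-t$ are simple, because $t$ is not a critical value.
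By continuity of roots and compactness of $I$, their mutual distances are at least some fixed $\delta>0$.
The roots of $P_b$ are $q$ times those of $F - b/q^n$. Once $q\delta > 1$, Lemma~\ref{L:irreducible} shows that
$P_b$ is irreducible whenever $b \in B$ and $\Delta(P_b)$ is squarefree.

\medskip
\emph{Counting.} Given a large $N$, let $q$ be the largest power of $m$ with $Cq^n \leq N^{1/(n-1)}$.
By \eqref{eq:factor}, $|\Delta(P_b)| \leq N$ for $b \in B$, and $\Delta(P_b)$ is a polynomial of degree $n-1$ in $b$.
We therefore obtain at least $\#B/(3(n-1))$ distinct discriminants of the required kind.
Since $q^n > N^{1/(n-1)}/(Cm^n)$, the proposition follows.
\end{proof}

\section{Prescribing real roots} \label{S:real}

We now write down $F$. Put $T = n \cdot n!$ and
\begin{equation} \label{eq:F}
a_i = \frac{n-1}{n}\, T^{i-1} \quad (1 \leq i \leq n-1), \qquad
F(x) = \int_0^x n(y-a_1) \cdots (y-a_{n-1})\,dy.
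\end{equation}
Since $na_1 = n-1$ and $a_2,\dots,a_{n-1}$ are multiples of $n!$, we have
\[
F'(x) \equiv nx^{n-1} - (n-1)x^{n-2} = (x^n - x^{n-1})' \pmod{n!}.
\]
Integration divides each coefficient by an integer between $1$ and $n$, so the monic polynomial $F$ lies in $\ZZ[x]$.
The same congruence gives condition (i) of Proposition~\ref{P:sieve}.

The critical points of $F$ are real and simple. Reading from the right, $F$ has $\lfloor n/2 \rfloor$ local minima, at
$a_{n-1}, a_{n-3}, \dots$, and it has local maxima at $a_{n-2}, a_{n-4}, \dots$.

\begin{lemma} \label{L:order}
The values $v_i = F(a_i)$ are pairwise distinct, and every local minimum value is less than every local maximum value.
\end{lemma}
\begin{proof}
If $a_1 < x < a_{n-1}$ and $F'(x) \neq 0$, the relations $a_{i+1} = Ta_i$ give
\[
\left| \frac{F'(Tx)}{F'(x)} \right| = \frac{T^{n-2}(Tx - a_1)}{a_{n-1} - x} > \frac{T^{n-2}a_1}{a_{n-1}} = 1.
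\]
As $F'$ has constant sign between consecutive critical points, it follows that for $1 \leq i \leq n-3$,
\[
|v_{i+2} - v_{i+1}| = T\int_{a_i}^{a_{i+1}} |F'(Tx)|\,dx > \int_{a_i}^{a_{i+1}} |F'(x)|\,dx = |v_{i+1} - v_i|.
\]
The differences $v_{i+1} - v_i$ thus alternate in sign and strictly increase in size. Hence
\[
v_{n-1} < v_{n-3} < v_{n-5} < \cdots < v_{n-4} < v_{n-2},
\]
with all the local minimum values listed first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:order}, $F$ satisfies condition (ii) of Proposition~\ref{P:sieve}.
Choose a compact interval $I$ of positive length that contains no $v_i$ and has exactly $\lfloor r/2 \rfloor$
of the $v_i$ below it. Since $\lfloor r/2 \rfloor \leq \lfloor n/2 \rfloor$, the lemma shows that all local maximum values lie above $I$.

Let $t \in I$. The $a_i$ cut $\RR$ into $n$ intervals on which $F$ is strictly monotonic. The two intervals adjoining a local minimum
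$a_i$ contain one root of $F-t$ each if $v_i < t$, and none otherwise. For $n$ even, this accounts for all the intervals.
For $n$ odd, there remains $(-\infty,a_1)$, on which $F$ rises from $-\infty$ to a local maximum and so takes the value $t$ once.
As $r \equiv n \pmod{2}$, in both cases $F-t$ has exactly $r$ real roots.

The same is then true of $q^nF(x/q) - b$ whenever $b/q^n \in I$, so Proposition~\ref{P:sieve} gives the theorem.
There are only finitely many choices of $r$, so $c$ may be taken to depend only on $n$ and $S$.
\end{proof}

For example, when $n=3$ the construction gives
\[
P_b(x) = x^3 - 19qx^2 + 24q^2x - b, \qquad \Delta(P_b) = (212q^3 - 27b)(720q^3 + b).
\]

\section{Further remarks}

The proof of Theorem~\ref{T:main} is complete; we add one complement that the same method provides.
Kedlaya suggested in \cite{kedlaya-2001} that letting the critical points vary should give the exponent $2/n$.
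He noted in \cite[\S 4]{kedlaya} that with several parameters, one must bound how often a discriminant repeats.
For this, the divisor bound suffices, because critical values are local coordinates on the family.
(The latter fact is classical, see \cite{looijenga}; we check the case we need.)

\begin{prop}
Let $n \geq 3$ and $\epsilon > 0$. In Theorem~\ref{T:main} and Corollary~\ref{C:fields}, the bound $cN^{1/(n-1)}$
may be replaced by $N^{2/n - \epsilon}$.
\end{prop}
\begin{proof}
For $\alpha = (\alpha_2,\dots,\alpha_{n-1}) \in \RR^{n-2}$, put $\alpha_1 = a_1$, define $F_\alpha$ by the integral in
\eqref{eq:F} with $\alpha_i$ in place of $a_i$, and set
\[
\Phi(\alpha,t) = (F_\alpha(\alpha_i) - t)_{i=1}^{n-1} \in \RR^{n-1}.
\]
Fix $t_0$ in the interior of the interval $I$ of Section~\ref{S:real}. We claim that $d\Phi$ is invertible at
$(a_2,\dots,a_{n-1},t_0)$. Let $R(x)$ be the derivative there of $F_\alpha(x) - t$ in a direction $(\dot\alpha,\dot t)$.
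Then $\deg R < n$ and
\[
R(0) = -\dot t, \qquad R'(a_1) = 0, \qquad R'(a_i) = -\dot\alpha_i F''(a_i) \quad (i \geq 2).
\]
Since $F'(a_i) = 0$, the derivative of $\Phi$ in this direction is $(R(a_i))_i$. If it vanishes, then $R$ has $n$ roots counted with
multiplicity, so $R=0$ and $(\dot\alpha,\dot t) = 0$. This proves the claim.
After shrinking $I$, we can therefore choose $\eta > 0$ so that on the compact box $|\alpha_i - a_i| \leq \eta$, $t \in I$,
the map $\Phi$ is injective, its coordinates are nonzero and pairwise distinct, and $F_\alpha - t$ has exactly $r$ real roots.

Define $z,m,q,B$ as in the proof of Proposition~\ref{P:sieve}, now also requiring $z \geq 2^n n^3$.
Put $H = \lfloor \eta q/(m \cdot n!) \rfloor$. For $h = (h_2,\dots,h_{n-1}) \in \{1,\dots,H\}^{n-2}$ and $b \in B$, put
\[
\alpha_i = a_i + \frac{m \cdot n!}{q}\, h_i \quad (i \geq 2), \qquad P_{h,b}(x) = q^nF_\alpha(x/q) - b.
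\]
Then $P_{h,b}(0) = -b$, and $P_{h,b}' \equiv P_b' \pmod{m \cdot n!}$ in $\ZZ[h,x]$. So $P_{h,b}$ has integer coefficients, and as before no
prime $p \leq z$ divides its discriminant. Formula \eqref{eq:factor} holds with the factors
\[
L_i = n^nq^n\Phi_i(\alpha,b/q^n) = W_i(h) - n^nb,
\]
where $W_i \in \ZZ[h]$ has degree at most $n$ and $W_i(0) = q^nw_i$. These factors are nonzero and of size $O(q^n)$.
By \eqref{eq:union}, the proportion of pairs $(h,b)$ for which some $L_i$ is divisible by the square of a prime $p>z$
is at most $1/2 + o(1)$ as $q \to \infty$.

We must now also discard the pairs for which a prime $p > z$ divides two factors $L_i$ and $L_j$.
In that case $p$ divides $D(h) = W_i(h) - W_j(h)$, and $h$ determines $b$ modulo $p$.
Since $p \nmid D(0)$, the polynomial $D$ is nonzero modulo $p$, and so has at most $np^{n-3}$ zeros in $\mathbb{F}_p^{n-2}$.
For large $q$ we have $H \leq \#B$, so a prime $p \leq H$ costs a proportion at most
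$np^{n-3}(2/p)^{n-2}(2/p) = 2^{n-1}n/p^2$. The sum over $i<j$ and $z < p \leq H$ is at most $2^{n-2}n^3/z \leq 1/4$.
For each $h$, the nonzero integer $D(h) = O(q^n)$ has $O(1)$ prime factors $p>H$, and these cost a proportion $O(1/H)$.

Thus $\gg H^{n-2}\,\#B \gg q^{2n-2}$ pairs give squarefree discriminants, all of size $O(q^{n(n-1)})$.
For large $q$ these polynomials are irreducible, by Lemma~\ref{L:irreducible} and the compactness of the box.
Given the discriminant $\Delta$, each $L_i$ divides $n^{n(n-2)}\Delta$. A positive integer $M$ has $O_\theta(M^\theta)$ divisors
for every $\theta>0$ \cite[Theorem~315]{hw}, so there are $O(q^\epsilon)$ possible tuples $(L_i)$.
Each tuple determines $(h,b)$, because $\Phi$ is injective. We obtain $\gg q^{2n-2-\epsilon}$ distinct discriminants,
and choosing $q \asymp N^{1/(n(n-1))}$ as before finishes the proof.
\end{proof}

\end{document}
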